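# Random sequential adsorption of nearly aligned linear $k$-mers on a square lattice: exact asymptotics of the jamming concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jamming concentration $p_j$ of partially oriented $k$-mers is derived near complete alignment, for every $k\ge2$, in both conventional (RSA) and relaxation (RRSA) random sequential adsorption. Let $\varepsilon$ be the ratio of horizontal to vertical rods in the supply, and let $c_R$ be Rényi's constant. For long rods, RSA gives $p_j=c_R-(1-c_R)\varepsilon-b\varepsilon^2+o(\varepsilon^2)$, where $b=c_R/2-(2c_R-1)(2\ln2-1)^2$. RRSA instead gives the singular law $c_R-p_j\sim(1-c_R)\varepsilon\ln(1/\varepsilon)$. Both laws follow from formulas that are uniform in $k$. At every finite $k$, the RSA concentration has an explicit jump at complete alignment. The RRSA concentration is continuous there, and its exact slope vanishes only for dimers. In a neighborhood of complete alignment that does not depend on $k$, RSA packs strictly more densely than RRSA.

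## I. Introduction

Random sequential adsorption describes deposits that grow by irreversible attachment of non-overlapping particles at random places [1]. Growth ends in a jammed state, and the basic question is what fraction $p_j$ of the substrate is then covered.

For $k$-mers (rods of $k$ consecutive sites) on a line, the answer is

$$\theta_k=k\int_0^1\varphi(q)\,dq,\qquad \varphi(q)=\exp\Big(-2\sum_{j=1}^{k-1}\frac{1-q^j}{j}\Big).\tag{1}$$

In particular, $\theta_2=1-e^{-2}$, $\theta_3\approx0.82365$, $\theta_4\approx0.80389$ and $\theta_5\approx0.792$. For long rods $\theta_k=c_R+O(1/k)$ [2], where $c_R\approx0.7476$ [3]. Lines with random point defects [4] and two-stage filling by rods of two lengths [5] are also solved.

On the square lattice, simulations with equally likely orientations give $p_j\approx0.66$ for long rods [6] and have reached $k=2^{17}$ [7]. They show that domains grow from seeds deposited early [8]. Jammed configurations are known rigorously to percolate [9].

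If the supply contains $N_|$ vertical and $N_-\le N_|$ horizontal rods, its anisotropy is measured by

$$s=\frac{N_|-N_-}{N_|+N_-}\qquad\text{or}\qquad\varepsilon=\frac{1-s}{1+s}.\tag{2}$$

Anisotropic dimers were studied in [10, 11]. De Oliveira, Tomé and Dickman [10] found that the density of horizontal dimers tends to $e^{-2}[1-\exp(-2e^{-2})]/2$, rather than to zero, as $s\to1$.

The closest earlier work is that of Lebovka, Karmazina, Tarasevich and Laptev [12], who introduced RRSA and tabulated $p_j(k,s)$ for both models by simulation. They observed that alignment makes deposits of long rods denser, that RRSA behaves differently for $k=2$ and $k\ge3$, and that RSA packs better than RRSA. Later simulations added percolation and defects [13]. I know of no analytical determination of the dependence on $s$ for general $k$.

The goal of this paper is to supply exact formulas near $s=1$ for all $k$, and to prove the three observations in that regime. The first needs a correction: in RSA, sufficiently weak misalignment increases $p_j$ at every finite $k$.

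Section II defines the models and derives an exact balance equation. Section III states and proves the results, and Section IV concludes.

## II. Description of models and details of calculations

The substrate is an $L\times L$ torus. An incoming rod is vertical with probability $(1+s)/2$. In RSA it makes one attempt, at a random position. In RRSA it keeps its orientation and tries until it fits; a horizontal rod that fits nowhere is discarded. Following the definition in [12], the system is jammed when no vertical rod fits. By $p_j$ I mean the limit of the mean coverage as $L\to\infty$ (for RRSA, any limit point).

A position is labeled by its lowest or leftmost site and is *available* if all its sites are empty. Distances are taken in the maximum norm. A *cell* is a $k\times k$ block of a fixed grid. Write $\theta=\theta_k$ and $v=1-\theta$; both are bounded away from zero. The positive constants $C,c$, and those implied by $O$ and $\asymp$, are absolute unless a subscript says otherwise.

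On the infinite lattice, each vertical position receives Poisson attempts at unit rate. Each horizontal position receives independent Poisson attempts, with mean number $R(t)$ by time $t$. Call $R$ the *schedule*, and let $\rho_V(t)$ and $\rho_H(t)$ be the two coverages. Section III B shows that RSA corresponds to $R=\varepsilon t$, and RRSA to schedules satisfying

$$\rho_H(t)\le\varepsilon\rho_V(t),\quad\text{with equality while }R(t)<\infty.\tag{3}$$

**The free process.** This process uses the same vertical attempts and no horizontal ones, so its columns are independent. A site or horizontal position is *free at time $t$* if it is empty in this process.

Put $q=e^{-t}$. Then $m\ge k-1$ given consecutive sites of a column are free with probability $q^{m-k+1}\varphi(q)$ [1]. The coverage $\rho$ and the vertical availability $a$ therefore obey

$$\frac{d\rho}{dt}=ka,\quad a=q\varphi(q),\quad \rho\asymp\min(1,kt),\quad\theta-\rho\le ka\le ke^{-t}.\tag{4}$$

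Regard $a$ as a function of $\rho$. With $S=\sum_{j=1}^{k-1}q^j$,

$$a'=-\frac{1+2S}{k},\qquad a''=\frac{2S_q}{k^2\varphi}\le\frac1a .\tag{5}$$

The inequality $qS_{qq}\le2SS_q$ holds coefficient by coefficient. Hence $a''$ increases with $\rho$, starting from $a''(0)=1-1/k$.

**The balance equation.** Let $M(m)$ be the mean number of rods that saturate an empty segment of $m$ sites. It vanishes for $m<k$, and

$$jM(m)=j+2\sum_{i<j}M(i),\qquad j=m-k+1\ge1.\tag{6}$$

Consider the number of vertical rods plus the sum of $M$ over all vertical gaps. By (6), vertical deposition conserves the mean of this quantity. Blocking a site that has $m_1$ empty sites directly below it and $m_2$ directly above it lowers the quantity by

$$\ell(m_1,m_2)=M(m_1+m_2+1)-M(m_1)-M(m_2).\tag{7}$$

Define the *loss* $\Lambda$ of a horizontal rod as the average of $\ell$ over its $k$ sites when it arrives. Let $A_t$ be the event that a given horizontal position is available. Comparison of the initial and final states gives

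$$p_j=\theta+\rho_H(\infty)-W,\qquad W=k^2\!\int E[\Lambda;A_t]\,dR=k\!\int E[\Lambda\mid A_t]\,d\rho_H .\tag{8}$$

Here $W$ is the mean total loss per cell. The identity passes from the torus to the infinite lattice because $\ell$ is bounded and almost local, as shown in Section III A.

**The mean loss in a free column.** Gaps of length $m\ge k$ have density $(1-q)^2q^{m-k+1}\varphi$. Filling them adds coverage $\theta-\rho$. Thus $F(q)=\sum_mM(m)q^m$ satisfies

$$(1-q)^2F(q)=\frac{q^k(\theta-\rho)}{ka}.\tag{9}$$

The sum of $\ell$ over a gap of length $m$ is $mM(m)-2\sum_{i<m}M(i)$. Its total per lattice site is therefore $\lambda=q^{2-k}\varphi\,\partial_q[(1-q)^2F]$. Substituting (9) and using $q\partial_q=-ka\,\partial_\rho$, we obtain

$$\lambda=a+(\theta-\rho)(1+a'),\qquad g(\rho)=\frac{\lambda}{1-\rho},\qquad G(x)=\int_0^xg\,d\rho .\tag{10}$$

The function $g$ is the mean of $\ell$ at a free site, and $g(0)=1-\theta+\theta/k$.

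Since $-a'$ is concave, $a\ge(\theta-\rho)(1+S)/k$, which gives $\lambda\ge0$. Also $\lambda'=-1+(\theta-\rho)a''\ge-1$. It follows that $G(x)\asymp x$ on $[0,\theta]$, and that $g(\rho)=g(0)+O(\rho)$ for $\rho\le1/4$.

## III. Results and discussion

**Result 1 (RSA).** As $\varepsilon\to0$, uniformly in $k\ge2$,

$$p_j=\theta_k+h_k-(1-c_R)\varepsilon-b\varepsilon^2+O(\varepsilon/\sqrt k)+o(h_k+\varepsilon^2),\tag{11}$$

where

$$h_k=\frac{kv^{k-1}}{\varphi(v)}\int_0^v\varphi(q)\,dq,\qquad b=\frac{c_R}{2}-(2c_R-1)(2\ln2-1)^2\approx0.2999 .\tag{12}$$

**Result 2 (RRSA, fixed length).** As $\varepsilon\to0$,

$$p_j=\theta_k-D_k\varepsilon+O_k(\varepsilon^2\ln^2\varepsilon),\qquad D_k=kG(\theta_k)-\theta_k .\tag{13}$$

Moreover, $D_2=0$, and $D_k>0$ for every $k\ge3$.

**Result 3 (RRSA, arbitrary length).** For $k\ge2$ and $0<\varepsilon\le1/10$, put $n=\min(k,\ln(1/\varepsilon))$. Then

$$p_j=\theta_k-\varepsilon kG(\rho_*)+O(\varepsilon\ln^3n),\qquad\rho_*=\min(\theta_k,\,1-\varepsilon^{1/k}).\tag{14}$$

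Here $kG(\rho_*)\asymp n$, so the relative error in the deficit $\theta_k-p_j$ vanishes however $k\to\infty$ and $\varepsilon\to0$.

### A. Jamming configurations near a horizontal rod

The estimates in this subsection hold for every schedule.

**Barriers.** Call a vertical position a *barrier* if its first attempt precedes all attempts at overlapping vertical positions. A barrier is accepted unless a horizontal rod has crossed it. The stretch from one barrier to another evolves as in the free process until a horizontal rod touches it. This is a form of the usual shielding property [1].

Among $3k$ consecutive positions, the earliest attempt lies in the middle third with probability $1/3$, and it is then a barrier. Disjoint groups of positions are independent.

Fill a segment with and without a blocked site, using the same attempts. The outcomes differ only between the barriers nearest to that site. Consequently,

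$$|\ell|\le C,\qquad\big|\ell(m_1,m_2)-\ell(\min(m_1,rk),\min(m_2,rk))\big|\le Ce^{-cr}.\tag{15}$$

Equation (6) gives $(j+1)[M(m+1)-M(m)]=1+2M(j)-M(m)$. The right side vanishes for $j<k$, and $0\le M(i)\le i/k$. Hence

$$|M(m+1)-M(m)|\le3/k\qquad(m\ge k).\tag{16}$$

**Comparison with the free process.** Fix $r\ge10$. A site is *screened* if on each side of it in its column, at distances between $rk$ and $2rk$, some group supplies a barrier. This fails with probability at most $Ce^{-cr}$.

Let $N=k\rho_H(t)$ be the mean number of horizontal rods per cell, and suppose that $\eta=(1+k\rho)e^{-cr}\le1$. Then

$$\big|P(A_t)-(1-\rho)^k\big|+\big|E[\Lambda;A_t]-(1-\rho)^kg\big|\le C\big[\eta(1-\rho)^k+r^2N\big],\tag{17}$$

$$\int_0^t|d\rho_V-d\rho|\le C\min(1,kt)\,\big(e^{-cr}+r^2N\big).\tag{18}$$

To prove (17), discard the event that a horizontal rod lies within $4rk$. Its probability is $O(r^2N)$. Call a site *doubtful* if it is unscreened and some vertical position covering it has been attempted. By independence, this has probability $O(\rho e^{-cr})$. Every other site of the given position is empty exactly when it is free.

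Both $A_t$ and its free counterpart now lie between two product events: "all $k$ sites are free and not doubtful" and "all are free or doubtful". Each has probability $(1-\rho)^k[1+O(\eta)]$. At screened sites, the two values of $\ell$ agree within $Ce^{-cr}$ by (15). Given that the position is free, the mean fraction of unscreened sites is $O(e^{-cr})$. This proves (17).

For (18), the two processes agree near a given site up to time $t$, except with probability $C(e^{-cr}+r^2N)$. If $kt\le1$, apply this to $d\rho_V/dt$, which is $k$ times an availability probability. If $kt>1$, apply it to the time at which a vertical rod covers the site.

**Confinement.** Fix a horizontal position $z$. Another horizontal position is *closed at time $u$* if it is crossed by a barrier that has been attempted by time $u$ and does not cross $z$. A closed position is unavailable, provided that no horizontal rod other than $z$ lies within $2k$ of it.

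A *tile* is a $\mu\times\mu$ square of horizontal positions. Suppose that $k\ge100$, $\mu\le k/10$ and $t\le u$. For a tile at distance $d\ge1$ from $z$,

$$P(\text{tile not wholly closed at }u\mid z\text{ free at }t)\le\exp[-c\min(d,k)\min(1,ku)].\tag{19}$$

For $k<100$, the same bound holds trivially with a constant prefactor.

To prove (19), note that the positions of the tile share at least $0.9k$ columns. First suppose that the tile lies $d$ rows above $z$, and give $z$ height zero. In a shared column, at least $\min(d,k)/2$ vertical positions cover all rows of the tile and start at a positive height outside $(0.9k,1.1k)$. Require an attempt at one of them by time $\min(u,1/k)$.

If $u>1/k$, also require an attempt by time $1/k$ at a position ending in $[-k/20,-1]$. If in addition the first position starts at height at least $1.1k$, require a third attempt, starting in $[1,k/20]$. These rods seal height zero inside a gap shorter than $k$.

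Up to time $\min(u,1/k)$, forbid attempts at the at most $7k$ other positions that overlap the chosen ones or cover height zero. Summing over the choices gives probability at least $c\,k^{-1}\min(d,k)\min(1,ku)$. On this event the tile is closed and height zero stays free until $u$. Conditioning on $z$ being free preserves the independence of columns and cannot lower this probability. Multiplication over the columns gives (19).

If the separation is horizontal, at least $0.9\min(d,k)$ shared columns miss $z$. Each closes the tile with probability at least $c\min(1,ku)$, which again gives (19).

**Cost of later rods.** Give a horizontal rod the *weight* $|\Lambda|+1/k$. This bounds its contribution to (8). Two deterministic bounds hold.

**(a)** All horizontal rods ever deposited in one cell have total weight at most $C$.

**(b)** Let a rod be deposited at $z$, and let $1\le w<k$. Suppose that no horizontal rod ever meets its columns at a vertical distance in $(k,k+w]$. Then the later rods within distance $w$ of $z$ have total weight at most $C[w+K_z(w)]/k$.

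To define $K_z(w)$, consider in each column of $z$, and on each side, the $k$ vertical positions whose nearer end is at distance $w+1,\dots,k+w$. Count the cases in which the earliest attempt among them falls on one of the farthest $w$. Each case has probability $w/k$. Conditioning on a free site raises this by at most a factor $1/v$, so Chernoff's bound gives

$$P\big(K_z(w)>Cw\mid z\text{ free at }t\big)\le e^{-w}.\tag{20}$$

To prove (a) and (b), take a column blocked at height zero and later blocked at heights in $[1,w]$. A new obstacle at height $i$, between occupied heights $i_-$ and $i_+$, has

$$\ell=M(i_+-i_--1)-M(i_+-i-1).$$

For the obstacles with $\ell\ne0$, the intervals $(i_-,i]$ are disjoint. By (16), the sum of $|\ell|$ is at most $3w/k$, plus one if an obstacle reduces the gap above it to a length below $k$. The latter can happen only once.

Taking $w=k-1$ on both sides of the first obstacle shows that any $k$ consecutive sites of a column cost at most $C$. A cell holds at most $k$ rods, and they meet at most $2k$ columns. This proves (a).

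For (b), the extra unit requires $k<i_+\le k+w$. By hypothesis, a vertical rod starts at $i_+$. Until that rod arrived, the positions starting at $w+1,\dots,k$ were available, so none had been attempted. This case is therefore counted by $K_z(w)$. The at most $2w$ columns outside $z$ cost $O(w)$, and there are $O(w)$ later rods. This proves (b).

### B. Finite-size effects

Label every position by the time of its first attempt on a unit-rate clock. Scanning the positions of one orientation in order of label, until one fits, selects a uniformly random available position. An RRSA run is therefore a monotone curve in the plane of the two current labels $(t,R)$, that is, a random schedule.

The standard locality argument [14] applies to all schedules at once. Influence travels along chains of overlapping positions in which the vertical labels decrease and the horizontal labels decrease. A chain of length $m$ starts at a given position with probability at most $(Ck^2)^m/m!$. Hence both coverages obey a law of large numbers for each fixed schedule and stopping point.

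In the coordinates $(e^{-t},e^{-R})$, monotone curves form a compact set. With high probability, all curves close to a given one order the labels of a fixed box in the same way. A finite covering therefore makes the law of large numbers uniform over schedules and stopping points.

In RRSA, the number of horizontal rods is $\varepsilon$ times the number of vertical ones, up to $o(L^2)$, until the horizontal list is exhausted. Every limit point of the mean coverage is thus an average over deterministic schedules that obey (3) along the whole curve. In particular, jumps of $R$ deposit nothing. The bounds below are uniform over these schedules.

In RSA, the jamming times of both directions diverge in probability as $L\to\infty$. Rods deposited after time $t$ cover on average at most $2ke^{-\varepsilon t}$. The limit $p_j$ is therefore the coverage at $t=\infty$ for $R=\varepsilon t$.

The simulations of [12] stop when either direction jams. That rule leaves Result 1 unchanged. It also leaves Result 2 unchanged, because horizontal positions remain available in that regime. In Result 3 it can only lower $p_j$, so under that rule (14) is proved as an upper bound.

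Heuristically, RSA converges very slowly at small $\varepsilon$. Vertical jamming takes a time of about $2\ln L$, which leaves a fraction $L^{-2\varepsilon}$ of the horizontal positions untried. This is about $0.45$ for $L=2048$ and $s=0.9$, and it would hide the jump $h_k$ in simulations.

### C. Jamming concentration

#### 1. Jamming concentration vs. order parameter

**Proof of Result 1 for $k\le\varepsilon^{-1/10}$.** Take $r=T=\ln^2\varepsilon$, so that $N(T)\le\varepsilon k^2T$. A nonzero loss at time $t$ requires an available crossing position, which has probability at most $k^2e^{-t}$. Times beyond $T$ can thus be ignored in $W$, and (17) gives

$$W=\varepsilon k\int_0^\theta(1-\rho)^{k-1}\frac{\lambda}{a}\,d\rho+O(\varepsilon/k)=(1-c_R)\varepsilon+O(\varepsilon/k).\tag{21}$$

Here we used $\lambda/a=g(0)+O(\rho)$ for $\rho\le1/4$, and $\lambda/a\le1+k$ everywhere.

To find $\rho_H(\infty)$, let $\Psi$ be the mean sum of $M$ over horizontal gaps, per site, at time $T$. The balance argument applied to rows gives

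$$\rho_H(\infty)=\rho_H(T)+k\Psi+O(k^2e^{-T}).$$

In the jammed free process, the sites of a row are independently empty with probability $v$. Saturating such a row, which is the problem of [4], adds coverage $k\theta^2F(v)$. By (9) this equals $h_k$. The free counterpart of $\Psi$ therefore satisfies $k\Psi^0=h_k+O(k^2e^{-T})$.

A maximal run of $j$ available positions contributes $M(j+k-1)$ to the sum over gaps. By (15) and (16), adding or removing one position changes this sum by at most $C$. Hence $|\Psi-\Psi^0|$ is at most $C$ times the probability that a given position $z'$ is available at $T$ in exactly one of the two processes.

Outside an event of probability $O(\varepsilon^2k^4T^2r^4)$, all sites within $10rk$ of $z'$ are screened, and this region receives at most one horizontal attempt by time $T$. A discrepancy then requires an attempt at a position $z$ that is free at that moment and shares a column with $z'$. It also requires that $z'$ not be closed at $T$, and that some shared column have no barrier between $z$ and $z'$.

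At distance $d$, the last two requirements have conditional probability at most $C\min(e^{-c\min(d,k)},\,ke^{-cd/k})$. The sum of this bound over $z$ is $O(1)$. Therefore

$$|\rho_H(\infty)-h_k|\le C\varepsilon k\int_0^T(1-\rho)^k\,dt+O(\varepsilon/k)\le C\varepsilon/k+C\varepsilon Th_k .$$

For the last step, split the integral at $1/k$ and $2\ln k$, and use (4) and $h_k\ge k\theta^2v^k$. Since $\varepsilon T\to0$ and $\varepsilon^2=O(\varepsilon/k)$, this and (21) prove (11) in this range.

**Proof of Result 1 for $k>\varepsilon^{-1/10}$.** Put $\tau=k^2t$, $\tau_0=\varepsilon^{-1/100}$, $u=\tau_0/k^2$ and $r=\ln^2\varepsilon$. Call a horizontal rod *early* if it arrives by time $u$, and *late* otherwise. Call an error *negligible* if it is $O(\varepsilon/\sqrt k)+o(\varepsilon^2)$. Both $h_k$ and the coverage by early rods, which is at most $\varepsilon\tau_0/k$, are negligible.

*Early losses.* These total $\varepsilon\int_0^{\tau_0}E[\Lambda;A_t]\,d\tau$. Consider the region within $2rk$ of a position $z$, up to time $u$. Two vertical attempts share a column there with probability $O(r^3\tau_0^2/k)$. Two horizontal attempts occur with probability $O(\varepsilon^2\tau_0^2r^4)$. On average, a fraction $O(r\tau_0/k)$ of the columns of $z$ contain a vertical attempt. All three effects are negligible after multiplication by $\varepsilon\tau_0$.

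What remains is the effect of one earlier horizontal attempt, at time $\tau'$ and position $z'=z+k(x,y)$. Attempts in the same row as $z$ are negligible. Set

$$\xi=(1-|x|)_+,\qquad\zeta=(1-|y|)_+,\qquad\omega=\xi\zeta .$$

The positions $z$ and $z'$ share a fraction $\xi$ of their columns, and a fraction $\omega$ of their $k^2$ crossing positions.

The attempt at $z'$ succeeds, and $z$ is available at $\tau$, with probability $e^{-\tau'-(1-\omega)\tau}$. For the subtraction we need the probability that $z'$ is available at $\tau'$ and $z$ at $\tau$ when no attempt is made. This is $e^{-\tau-(1-\omega)\tau'}$.

By (15), the loss in an unobstructed column is $g_0=g(0)$, up to $O(e^{-cr})$. In a shared column it is $\ell_y=\ell(k|y|-1,\infty)=\theta|y|-M(k|y|-1)$. Up to errors with negligible effect,

$$E[\Lambda;A_t]=g_0e^{-\tau}+\frac{\varepsilon}{k^2}\sum_{z'}\int_0^\tau\Big\{e^{-\tau'-(1-\omega)\tau}\big[g_0+\xi(\ell_y-g_0)\big]-g_0e^{-\tau-(1-\omega)\tau'}\Big\}d\tau'.\tag{22}$$

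By (6), for $y\ne1$ the value $M(\lfloor ky\rfloor)$ tends to Rényi's function $M_\infty(y)$, which satisfies $yM_\infty(y+1)=y+2\int_0^yM_\infty$. The remainder $f(y)=M_\infty(y)-c_Ry+1-c_R$ decays faster than exponentially [3]. Substitution gives $yf(y+1)=2\int_0^yf$, and hence $\int_0^\infty f=0$.

Now integrate (22). Dominated convergence applies by (15) and the local integrability of $1/(1-\omega)$. Up to a negligible error, the early losses are $(1-c_R)\varepsilon+b\varepsilon^2$, with

$$b=\iint\frac{(1-c_R)\omega-\xi f(|y|)}{(1-\omega)(2-\omega)}\,dx\,dy .$$

The region $|y|>1$ contributes $-\int_1^\infty f=\int_0^1f=1-3c_R/2$. For $|y|<1$, the numerator equals $(2c_R-1)\xi(1-\zeta)$. Expansion in powers of $\omega$ gives

$$b=1-\frac{3c_R}{2}+4(2c_R-1)\sum_{m\ge0}\frac{1-2^{-m-1}}{(m+1)(m+2)^2}.$$

Partial fractions and $\mathrm{Li}_2(1/2)=\pi^2/12-\tfrac12\ln^22$ show that the sum is $\ln2-\ln^22$. This is the value in (12).

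*Late rods.* It remains to show that their total weight is negligible. Let $w=\lceil k\tau_0^{-1/4}\rceil$ and $w_1=\lceil\sqrt k\rceil$. Call a cell *exceptional* if any of the following occurs within $30k$ of it by time $u$:

1. There are three horizontal attempts.
2. There is a horizontal attempt, and two vertical attempts share a column.
3. Some $w\times w$ square of vertical positions contains no attempted barrier.
4. Two horizontal rods have a horizontal offset of at most $2w$, or a vertical offset within $2w$ of $0$ or $k$.
5. Some horizontal attempt $z$ has $K_z(w)>Cw$ or $K_z(w_1)>Cw_1$.

Each event has negligible probability. For events 1 and 2, use the estimates above. Event 3 has probability $O(\sqrt{\tau_0}\,e^{-c\sqrt{\tau_0}})$, by a union bound over a grid of mesh $\lfloor w/2\rfloor$. For event 4, the calculation behind (22) bounds the scaled density of the remaining pairs by $C\varepsilon^2/(1-\omega)$, and this is integrated over a set of vanishing area. For event 5, use (20) with $t=0$. By (a), we may now discard all late rods within $10k$ of an exceptional cell.

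In a non-exceptional cell, every late rod lies within $w$ of an early one. Indeed, suppose that $z'$ is farther than $w$ from each of the at most two nearby early rods. In the $k\times k$ square of positions crossing $z'$, each early rod leaves unblocked a strip of width $w$ along some side. Since event 4 is excluded, these sides can be chosen not to be opposite. The strips then share a $w\times w$ square, and its barrier makes $z'$ unavailable at time $u$.

The exclusion of event 4 also supplies the hypothesis of (b). The late rods around any remaining early rod therefore weigh $O(\tau_0^{-1/4})$. Those early rods that have another within $5k$ number $O(\varepsilon^2)$ per cell, so they contribute $o(\varepsilon^2)$.

Each of the other early rods was free on arrival, so they number $O(\varepsilon)$ per cell. The first late rod near one of them must land at a position that is not closed. By (19), this happens before time $1/k$ with conditional probability at most

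$$C\varepsilon\int_u^{1/k}\sum_{d\ge1}d\,e^{-cdkt}\,dt=O(\varepsilon/\tau_0).$$

This case contributes $o(\varepsilon^2)$. Otherwise, except with probability $O(k^2e^{-c\sqrt k})$, all positions at distances between $w_1$ and $w$ are closed at time $1/k$. Bound (b), applied with $w_1$, then gives total weight $O(\varepsilon/\sqrt k)$. This completes the proof of Result 1. ∎

**Consequences for RSA.** For every $k$, we have $p_j\to\theta_k+h_k>\theta_k$ as $s\to1$. The case $k=2$ recovers [10]. The increase with $s$ reported in [12] for $k>4$ therefore cannot extend to $s=1$ on the infinite lattice.

For long rods, the reversal occurs at

$$\varepsilon_k=\frac{h_k}{1-c_R}\sim\frac{c_R}{1-c_R}\,k(1-\theta_k)^k .$$

More precisely, fix $\delta>0$ and take $k$ large. Then $p_j>\theta_k$ for $0<\varepsilon<(1-\delta)\varepsilon_k$, while $p_j<\theta_k$ for $(1+\delta)\varepsilon_k<\varepsilon<\varepsilon_0$, with $\varepsilon_0$ independent of $k$.

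**Proof of Result 2.** Take $r=C\ln(1/\varepsilon)$. By (3), $N\le k\varepsilon$. For small $\varepsilon$, (17) gives $P(A_t)\ge v^k/2$ at all times, so $R$ stays finite and (3) is an equality. It also gives $E[\Lambda\mid A_t]=g+O_k(\varepsilon\ln^2\varepsilon)$. Equations (8) and (18) now yield (13).

To determine the sign of $D_k$, put $\sigma=1-\rho$ and integrate (10) by parts:

$$G(\theta)=\int_v^1a\Big(\frac1\sigma+\frac{v}{\sigma^2}\Big)d\sigma+v\ln v.\tag{23}$$

For $k=2$, we have $v=e^{-2}$ and $a=\sigma(1+\tfrac12\ln\sigma)$. The integral is $(1+3v)/2$, so $G(\theta)=\theta/2$ and $D_2=0$.

For general $k$, put $\beta=1-1/k$. From $a''\ge\beta$ we get $a\ge\sigma-\beta(1-\sigma^2)/2$. This lower bound is nonpositive for $\sigma\le v$, so it may be integrated over $[1/3,1]$ whatever the value of $v$. Minimizing the result over $v$ gives

$$G(\theta)\ge B(\beta)=\frac23-\frac\beta2\Big(\ln3-\frac49\Big)-\frac13e^{2\beta/3-1}.$$

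The function $B$ is concave, with $B(3/4)>0.219$ and $B(1)>0.100$. Hence $kG(\theta)>0.1k+0.47$ for $k\ge4$. This exceeds $\theta_k$ for $k=4,5$, and it exceeds $1$ for $k\ge6$.

For $k=3$, we have $B(2/3)>0.257$. On the unused interval $[v,1/3]$, (4) gives $a\ge(\sigma-v)/3$. This adds $(1/3-v)^2>0.024$ to (23). Thus $3G(\theta)>0.843>\theta_3$. ∎

#### 2. Jamming concentration vs. length of $k$-mer

In RRSA, horizontal rods open new places in the vertical background only while $(1-\rho)^k$ exceeds roughly $\varepsilon$. Afterwards they are confined near earlier horizontal rods and cost little. This is the origin of the cutoff $\rho_*$.

**Proof of Result 3.** For bounded $n$, the claim follows from (3), (15) and (a). So let $n$ be large, and choose $r\asymp\ln n$ with $e^{-cr}\le n^{-20}$. Define $t_-\le t_+$ by

$$(1-\rho(t_\mp))^k=\varepsilon n^{\pm20},$$

taking the value $\infty$ if there is no solution. Then $k\rho(t_\pm)=k\rho_*+O(\ln n)\asymp n$. By (3) and (4), $N(t_+)\le C\varepsilon n$.

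*Rods arriving before $t_-$.* For $t\le t_-$, (17) gives

$$P(A_t)=(1-\rho)^k\,[1+O(n^{-18})],\qquad E[\Lambda\mid A_t]=g+O(n^{-18}).\tag{24}$$

In particular, (3) is an equality. Since $\varepsilon\le e^{-n}$, the right side of (18) is $O(1/k)$ up to time $t_+$. The losses up to $t_-$ therefore total

$$\varepsilon kG(\rho_*)+O(\varepsilon\ln n).$$

*Rods arriving between $t_-$ and $t_+$.* By (3) and (18), they number $O(\varepsilon\ln n)$ per cell, and their losses obey the same bound. Since $\rho_H(\infty)\le\varepsilon$, the proof is complete if $t_+=\infty$.

*Rods arriving after $t_+<\infty$.* From $dN=k^2P(A_t)\,dR$ and (24), the mean number of horizontal attempts per cell up to $t_-$ is $k^2R(t_-)=O(n^{-19})$.

Set $\mu=\lceil k/n^2\rceil$ and $w=\lceil C_1k(\ln n)/n\rceil$, where $C_1$ is a large constant. Call an attempt at position $z$ and time $t\le t_-$ *good* if:

1. Its sites are free and not doubtful at time $t$.
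2. No other horizontal attempt occurs within $10rk$ by time $t_-$.
3. All positions at distances between $w$ and $4rk$ are closed at time $t_-$.
4. $K_z(w)\le Cw$.

Given that $z$ is free at $t$, each condition fails with probability $O(n^{-2})$. Conditions 1 and 2 follow from the choice of $r$ and the bound on $R(t_-)$. For condition 3, apply (19) to $O(r^2n^4)$ tiles; each exponent is at least $cC_1\ln n$. Condition 4 follows from (20).

Good attempts are accepted. Comparison with (24) shows that they supply all but a fraction $O(n^{-2})$ of $N(t_-)$. At time $t_+$, the horizontal rods that are not good therefore number $O(\varepsilon\ln n)$ per cell.

Next, partition the horizontal positions into tiles. Say that a shared column *covers* a tile if its $\mu$ sites in the rows of the tile are occupied in the free process at $t_+$, and the lowest of them is screened. Failure requires the lowest site to be free or doubtful, or a rod to end on one of the lowest $\mu-1$ sites. Thus no column covers the tile with probability at most

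$$\Big[1-\rho+C\rho n^{-20}+\frac{\rho(\mu-1)}{k}\Big]^{k-\mu+1}\le C(1-\rho)^k=C\varepsilon n^{-20},$$

where $\rho=\rho(t_+)$. There are $O(n^4)$ tiles per cell. In a covered tile, a position can be available at $t_+$ only if a horizontal rod lies within $4rk$ of it.

Mark the cells that meet an uncovered tile, or that lie within $4rk$ of a rod which is present at $t_+$ and is not good. The marked fraction is $O(\varepsilon r^2\ln n)$. By (a), all rods within $5k$ of marked cells weigh $O(\varepsilon\ln^3n)$ per cell.

By conditions 2 and 3, any later rod outside the marked cells lies within $w$ of a good rod. Good rods are more than $10rk$ apart, so (b) applies to each one that is more than $3k$ from the marked cells. These contribute weight $O(\varepsilon n\,w/k)=O(\varepsilon\ln n)$. Substitution into (8) proves (14). ∎

**Consequences for RRSA.** If $\varepsilon\to0$ and $k/\ln(1/\varepsilon)\to\infty$, then $\rho_*\to0$ and $k\rho_*\sim\ln(1/\varepsilon)$. Hence

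$$\theta_k-p_j\sim(1-c_R)\,\varepsilon\ln(1/\varepsilon).\tag{25}$$

The linear regime of (13) ends when $(1-\theta_k)^k=\varepsilon$, that is, at $k\approx0.73\ln(1/\varepsilon)$. Equation (14) describes the whole crossover between (13) and (25).

There is also an $s_1<1$ such that

$$p_j^{\mathrm{RSA}}(k,s)>p_j^{\mathrm{RRSA}}(k,s)\qquad\text{for all }k\ge2\text{ and }s_1<s<1.\tag{26}$$

Indeed, for small $\varepsilon$ the RSA deficit is at most $C\varepsilon$ by (11). Once $n$ is large, the RRSA deficit is at least $c\varepsilon n$ by (14). This settles all sufficiently large $k$. For the finitely many remaining lengths, the difference between the two concentrations tends to $h_k>0$.

The published simulations [12] offer an indicative check. At $s=0.9$ and $k\to\infty$, the explicit terms of (11) give $0.7335$, against an extrapolated value of $0.735$. Equation (25) gives $0.708$, against $0.705$. For RRSA dimers, the tabulated excesses over $\theta_2$ are $0.0007$ at $s=0.9$ and $0.0025$ at $s=0.8$, consistent with a vanishing slope.

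## IV. Conclusion

An exact balance equation, combined with the confinement of minority rods, determines the jamming concentration of nearly aligned $k$-mers for all lengths. In RSA, the concentration jumps by $h_k$ at complete alignment, and for long rods its expansion is explicit through second order. In RRSA, the concentration approaches $\theta_k$ from below with nonzero slope exactly when $k\ge3$. For long rods the RRSA deficit crosses over to $(1-c_R)\varepsilon\ln(1/\varepsilon)$, so the two deposition rules have different asymptotic forms.

These results are asymptotic as $s\to1$, and the constants in the error terms have not been evaluated. The isotropic value of $p_j$ and the finite-length exponent fitted in [12] are not determined here.
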